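\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\pC}{\mathbf C}
\newcommand{\pP}{\mathbf P}
\newcommand{\pT}{\mathbf T}
\newcommand{\rT}{\mathrm T}
\DeclareMathOperator{\vol}{vol}

\title{Volumes of Cayley and Tutte polytopes without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka and Pak showed that the volume of the \emph{Tutte polytope} is an evaluation of the
Tutte polynomial of the complete graph, by constructing a triangulation indexed by labeled forests.
We give a short inductive proof of their theorem. The difference between the two sides turns out
not to depend on the parameter~$q$, and it vanishes at $q=1$, where the polytope is a simplex.
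The same induction proves \emph{Braun's conjecture} on the volume of the \emph{Cayley polytope}.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

When the volume of a polytope counts combinatorial objects, it is natural to look for a
triangulation in which these objects can be seen. Such a triangulation may be much harder to
obtain than the volume itself. In this note we show that for Cayley and Tutte polytopes the volume
is determined by one recurrence and the volume of one simplex.

\smallskip

For $t\ge 0$, the \emph{$t$-Cayley polytope} $\pC_n(t)\subset\rr^n$ is given by
$$
1\,\le\, x_i\,\le\,(1+t)\,x_{i-1}\quad\text{for }\ 1\le i\le n,\qquad\text{where }\ x_0=1.
$$
The integer points of $\pC_n(1)$ were enumerated by Cayley~\cite{Cay}. The following formula for
its volume was conjectured by Braun (see~\cite{BBL}).

\begin{thm}[Konvalinka and Pak \cite{KP1}]\label{t:braun}
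The number of connected labeled graphs on $n+1$ nodes is $n!\vol\pC_n(1)$.
\end{thm}

The main result of~\cite{KP1} extends this to two variables. For $0<q\le 1$ and $t\ge 0$, the
\emph{Tutte polytope} $\pT_n(q,t)\subset\rr^n$ is given by $x_n\ge 1-q$ and
\begin{equation}\label{eq:def}
q\,x_i\,\le\, q(1+t)\,x_{i-1}\,-\,t(1-q)(1-x_{j-1})\quad\text{for }\ 1\le j\le i\le n,
\end{equation}
again with $x_0=1$. Write $\rT_H(x,y)$ for the Tutte polynomial of a graph~$H$.

\begin{thm}[Main theorem, {\cite[Theorem~1.3]{KP1}}]\label{t:main}
For all $n\ge 1$, $0<q\le 1$ and $t\ge 0$,
$$
n!\vol\pT_n(q,t)\,=\,t^n\,\rT_{K_{n+1}}(1+q/t,\,1+t).
$$
\end{thm}

The right-hand side is a polynomial in $q$ and $t$, and is read as such when $t=0$.

\smallskip

The proof in~\cite{KP1} assigns a simplex to every labeled forest, compares its volume with a sum
over the graphs having that forest as their neighbors-first search forest, and shows that the
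simplices fill the polytope by passing through a coarser subdivision indexed by plane forests.
Shorter arguments were later found for Cayley polytopes~\cite{KP2,ABRS}, but we know of no other
proof of Theorem~\ref{t:main}.

\smallskip

The proof given here uses no trees, search algorithms or generating functions, and assumes no
special case of the theorem. We sort the points of the polytope by their first coordinate
smaller than~$1$, and we sort graphs by the size of the component of a fixed node. This gives two
recurrences of the same shape. Each has one term that we do not know, namely the volume of
$\pC_n(t)$ in the first and the enumerator of connected graphs in the second. Neither term has to be
computed: both are independent of~$q$, so it is enough to compare the recurrences at $q=1$, where the
theorem is immediate. A cut of this kind already appears in~\cite{KP1}, and the case $q=1$ of the
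first recurrence in~\cite{ABRS}; see~\S\ref{ss:credit}.

\begin{exa}
The quadrilateral $\pT_2(q,t)$ falls into three pieces, shown in Figure~\ref{f:cut}: a triangle where
$x_1<1$, a rectangle where $x_1\ge 1>x_2$, and the trapezoid $\pC_2(t)$. Their areas, doubled, are
$q^2+qt$, $2qt$ and $3t^2+t^3$. Give a graph on $\{0,1,2\}$ a factor $t$ for each edge and a factor
$q$ for each component not containing~$0$. The same three polynomials are then the total weights of
the graphs in which the component of $0$ has one, two and three nodes. The first two are matched by
induction. The third is then forced, because the totals must agree at $q=1$, where both
are~$(1+t)^3$.
\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=3,yscale=0.95,font=\small]
\fill[gray!20] (1,1)--(2,1)--(2,4)--(1,2)--cycle;
\draw[thick] (0.25,0.25)--(2,0.25)--(2,4)--(1,2)--cycle;
\draw (1,0.25)--(1,2);
\draw (1,1)--(2,1);
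\node at (1.5,1.9) {$3t^2+t^3$};
\node at (1.5,0.62) {$2qt$};
\node at (0.73,0.58) {$q^2+qt$};
\node[left] at (0.25,0.25) {$(1-q,\,1-q)$};
\node[right] at (2,0.25) {$(1+t,\,1-q)$};
\node[right] at (2,4) {$(1+t,\,(1+t)^2)$};
\node[above left] at (1,2) {$(1,\,1+t)$};
\end{tikzpicture}
\caption{The three pieces of $\pT_2(q,t)$ and their doubled areas.}
\label{f:cut}
\end{figure}

Section~\ref{s:prelim} fixes the notation and treats the case $q=1$. The two recurrences are stated in
Section~\ref{s:rec}. Section~\ref{s:proofs} proves them and derives both theorems, and
Section~\ref{s:fin} contains remarks on earlier work and on the scope of the argument.

\section{Combinatorial and geometric preliminaries}\label{s:prelim}

Throughout, $t\ge0$ is fixed and is mostly omitted from the notation.

\subsection{}\label{ss:graphs}
Let $k(G)$ and $e(G)$ be the numbers of components and edges of a graph~$G$. For $n\ge 0$, put
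$$
Z_n(q)\,=\,\sum_{G}\,q^{k(G)-1}\,t^{e(G)},\qquad F_n\,=\sum_{G\text{ connected}}t^{e(G)},
$$
where $G$ ranges over simple graphs on the $n+1$ nodes $0,1,\ldots,n$. By the definition of the
Tutte polynomial,
$$
\rT_{K_{n+1}}(x,y)\,=\,\sum_G\,(x-1)^{k(G)-1}(y-1)^{e(G)+k(G)-n-1},
$$
so the right-hand side in Theorem~\ref{t:main} is $Z_n(q)$.

\subsection{}\label{ss:volumes}
On the geometric side, put
$$
V_n(q)\,=\,n!\vol\pT_n(q,t),\qquad W_n\,=\,n!\vol\pC_n(t).
$$
In dimension zero each polytope is a point of volume~$1$, so $V_0(q)=W_0=1$.

For $q=1$ the Tutte polytope is the simplex $0\le x_i\le(1+t)x_{i-1}$. The substitution
$x_i=(1+t)^i u_i$ turns it into $1\ge u_1\ge\dots\ge u_n\ge0$, which has volume $1/n!$. Since each
of the $\binom{n+1}2$ possible edges of $G$ is either present or absent, we get
\begin{equation}\label{eq:one}
V_n(1)\,=\,(1+t)^{\binom{n+1}2}\,=\,Z_n(1).
\end{equation}

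\section{Two recurrences}\label{s:rec}

The first recurrence comes from a subdivision of the Tutte polytope into $n+1$ pieces.

\begin{lemma}\label{l:vol}
For $n\ge1$ and $0<q\le1$,
$$
V_n(q)\,=\,W_n\,+\,q\sum_{m=0}^{n-1}\binom nm\,W_m\,V_{n-m-1}(q).
$$
\end{lemma}

The second is classical (cf.~\cite{Gil,Tutte}).

\begin{lemma}\label{l:graph}
For $n\ge1$ and all $q$,
$$
Z_n(q)\,=\,F_n\,+\,q\sum_{m=0}^{n-1}\binom nm\,F_m\,Z_{n-m-1}(q).
$$
\end{lemma}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:vol}]
Put $z_i=x_i-(1-q)$ and $s=t(1-q)/q\ge 0$. Then $z_0=q$, and the inequalities defining $\pT_n(q,t)$
become
$$
z_n\ge0,\qquad z_i\,\le\,(1+t)\,z_{i-1}+s\,z_{j-1}\quad\text{for }\ 1\le j\le i\le n.
$$
The case $j=i$ shows that $z_i\ge0$ implies $z_{i-1}\ge0$, so all $z_i$ are nonnegative. Hence
$\pT_n(q,t)$ is a translate of $\pP_n(q)$, where for $r\ge0$ we let $\pP_n(r)\subset\rr^n$ be given by
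\begin{equation}\label{eq:P}
0\,\le\, z_i\,\le\,(1+t)\,z_{i-1}+s\min\{z_0,\ldots,z_{i-1}\}\quad\text{for }\ 1\le i\le n,
\qquad z_0=r.
\end{equation}
Here $s$ stays fixed as $r$ varies. These inequalities are homogeneous, so $\pP_n(r)$ is the dilation
of $\pP_n(q)$ by the factor $r/q$.

For a point of $\pP_n(q)$, let $m\in\{0,\ldots,n\}$ be the largest index such that
$z_0,\ldots,z_m$ are all at least~$q$. The points with a given $m$ are described by the following three conditions.

\begin{itemize}
\item For $1\le i\le m$ the minimum in~\eqref{eq:P} is $q$, so the condition on $z_i$ is
$q\le z_i\le(1+t)z_{i-1}+t(1-q)$, that is, $1\le x_i\le(1+t)x_{i-1}$. Thus $(x_1,\ldots,x_m)$ is an
arbitrary point of $\pC_m(t)$.
\item If $m<n$, then $r=z_{m+1}$ is an arbitrary point of $[0,q)$, because its upper bound
in~\eqref{eq:P} is at least $(1+t)q+sq=q+t\ge q$.
\item This $r$ is smaller than $z_0,\ldots,z_m$, which can therefore be dropped from all later minima.
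The remaining inequalities then say exactly that $(z_{m+2},\ldots,z_n)\in\pP_{n-m-1}(r)$.
\end{itemize}

The piece with $m=n$ thus has volume $W_n/n!$. By Fubini's theorem, the piece with a given $m<n$ has volume
$$
\frac{W_m}{m!}\int_0^q\Bigl(\frac rq\Bigr)^{n-m-1}\frac{V_{n-m-1}(q)}{(n-m-1)!}\,dr
\,=\,\frac{q\,W_m\,V_{n-m-1}(q)}{m!\,(n-m)!}\,.
$$
Sum over $m$ and multiply by $n!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:graph}]
The connected graphs contribute $F_n$ to $Z_n(q)$. In any other graph, the component of the node $0$
contains $m<n$ further nodes, which can be chosen in $\binom nm$ ways. This component contributes
$F_m$. The other $n-m$ nodes carry an arbitrary graph, with a factor $q$ for every one of its
components, and this contributes $q\,Z_{n-m-1}(q)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:braun} and~\ref{t:main}]
We show by induction on $n$ that $W_n=F_n$ and that $V_n(q)=Z_n(q)$ for all $0<q\le1$. For $n=0$ all
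four quantities equal~$1$. For $n\ge1$, the sums in Lemmas~\ref{l:vol} and~\ref{l:graph} agree term by
term by the induction hypothesis, so
$$
V_n(q)-Z_n(q)\,=\,W_n-F_n\qquad\text{for all }\ 0<q\le1.
$$
The right-hand side does not depend on $q$, and by~\eqref{eq:one} the left-hand side is zero at $q=1$.
Hence both sides are zero for every $q$, which completes the induction.

The identity $V_n(q)=Z_n(q)$ is Theorem~\ref{t:main}, and the identity $W_n=F_n$ at $t=1$ is
Theorem~\ref{t:braun}.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:credit}
The idea of splitting off a Cayley polytope and recognizing the rest as a cone over a smaller Tutte
polytope is due to Konvalinka and Pak. They use it in the proofs of~\cite[Theorems~6.5 and~7.3]{KP1},
as one step in showing that their cells cover the polytope, and they also note the value of $V_n(1)$.
In their argument the volumes of the Cayley factors are supplied by the triangulation. The point of
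the present note is that the cut determines these volumes on its own, so that the rest of the
construction is not needed for Theorem~\ref{t:main}.

The closest later work known to us is by Alsmeyer, Bostan, Raschel and
Simon~\cite[\S2.1.2]{ABRS}, who prove $W_n=F_n$ in the language of Mallows--Riordan polynomials. By
repeated integration they obtain an identity equivalent to the case $q=1$ of Lemma~\ref{l:vol}, and
they compare it with the generating function of those polynomials. Another proof of
Theorem~\ref{t:braun}, by way of a polytope of partitions, is given in~\cite{KP2}.

\subsection{}
The assumption $q\le1$ was used only to replace the inequalities~\eqref{eq:def} by the minimum
in~\eqref{eq:P}. For $q>1$ the region $\pP_n(q)$ defined by~\eqref{eq:P}, with the same formula for~$s$,
is in general not convex. The rest of the proof applies to it unchanged, and gives
$n!\vol\pP_n(q)=Z_n(q)$ for every $q>0$.

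\subsection{}
The triangulation of~\cite{KP1} carries information that our argument does not recover: it realizes
the contribution of each individual search forest as the volume of a simplex. On the other hand,
the component recurrence makes sense for every graph $H$, with the binomial coefficient replaced by a
sum over sets of nodes. It would be interesting to find other families of graphs for which this
recurrence is matched by a cut of a natural convex polytope.

\end{document}
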